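# Mahler products with no vanishing Hankel determinant

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G(x)=\prod_{j\ge0}\rho(x^{b^j})$, where $\rho$ is an integral polynomial with constant term 1. Han asked for which $\rho$ the Hankel determinants of $G$, and of its two neighbouring shifts, are nonzero. We show that in every base $b$ and every degree $d\ge b-1$, for almost all $\rho$ ordered by weighted height, no Hankel determinant of $G$ vanishes, at any order and any nonnegative shift. The bound on the degree is sharp. The proof expands all the minors at once and isolates one dominant term. Read $p$-adically, the same expansion gives the exact valuation of every shifted determinant, as a sum of digits, for a set of polynomials of positive density. We deduce that the values of these products satisfy the conclusion of Ridout's theorem.

## 1. Introduction

For a power series $f=f_0+f_1x+f_2x^2+\cdots$, put $f_i=0$ when $i<0$. The Hankel determinant of $f$ of order $n$ and shift $k$ is
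$$H_n^{(k)}(f)=\det(f_{k+i+j})_{0\le i,j<n},$$
and $H_n(f)=H_n^{(0)}(f)$. We shall mostly use the Toeplitz form
$$D_f(n,m)=\det(f_{m+i-j})_{0\le i,j<n},\qquad H_n^{(k)}(f)=(-1)^{n(n-1)/2}D_f(n,k+n-1),\tag{1.1}$$
with $D_f(0,m)=1$.

Fix an integer $b\ge2$. The *Mahler product* of $\rho=1+c_1x+\cdots+c_dx^d$ is
$$G_\rho(x)=\prod_{j\ge0}\rho(x^{b^j}).$$
For $b=2$, the polynomials $1-x$ and $1+x+x^2$ give the sequences of Thue–Morse and of Stern. The subject begins with a theorem of Allouche, Peyrière, Wen and Wen.

**Theorem 1.1** [APWW]. *For $b=2$ and $\rho=1-x$, no determinant $H_n(G_\rho)$ vanishes.*

Bugeaud [Bu11] deduced that the Thue–Morse numbers have irrationality exponent 2, and the deduction was extended in [BHWY]. Han [Ha15] found a short proof of Theorem 1.1 by reduction modulo a prime and applied his method to other products.

Badziahin [Ba17] settled the case $b=2$, $\rho=1+ux$ with $u$ rational. In [Ba20] he studied the shifted determinants of this family and showed that it violates the $t$-adic Littlewood conjecture over $\mathbf Q$ when $u\ne0,\pm1$. For $b=3$ and $d=2$, sufficient congruence conditions are given in [BE22]. Outside the class of products, Shallit and Shallit [SS26] constructed an automatic sequence of integers all of whose shifted determinants are nonzero.

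The general question was formulated in [Ha26b].

**Problem** (Han). *For which $\rho\in\mathbf Z[x]$ are all the determinants $H_n^{(k)}(G_\rho)$ nonzero, when $k$ is $0$, $1$ or $-1$?*

The trivial zero $H_1^{(-1)}$ is not counted. In [Ha26b] the problem is treated for $b=2,3,5$ by means of $p$-adic laws, and these reach a small part of what is observed. For $b=2$ and $k=0$, of the 1064052 polynomials tried there, 930933 show no zero up to order 130, and nonvanishing is proved for 17453.

Our main result answers the problem for almost all polynomials, in all bases and for all shifts together. Let $\mathcal P_d(X)$ be the set of $\rho=1+c_1x+\cdots+c_dx^d\in\mathbf Z[x]$ with $|c_i|\le X^i$ for every $i$. This is the usual weighted height of the monic polynomial $x^d\rho(1/x)$, which measures the size of its roots.

**Theorem 1.2.** *Let $b\ge2$ and $d\ge b-1$. All $\rho\in\mathcal P_d(X)$, apart from a proportion $O_d\bigl(X^{-(b-1)/(14d^3)}\bigr)$, satisfy*
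$$H_n^{(k)}(G_\rho)\ne0\qquad\text{for all } n\ge1 \text{ and } k\ge\max(-d,\,1-n).\tag{1.2}$$

If $d<b-1$, the coefficient of $x^{b-1}$ in $G_\rho$ is zero, so (1.2) always fails. In base 2 the degree is unrestricted. Theorem 1.2 comes from an explicit criterion.

**Theorem 1.3.** *Let $d\ge b-1$ and $\sigma=1+\gamma_1x+\cdots+\gamma_dx^d\in\mathbf C[x]$. Put $M=1+|\gamma_1|+\cdots+|\gamma_d|$. Suppose that $0<\delta\le1$ and*
$$|D_\sigma(n,m)|\ge\delta\qquad(1\le n\le 2d,\ 1\le m\le d).$$
*If $\lambda\in\mathbf C$ and $|\lambda|^{b-1}\ge(2M/\delta)^{7d^2}$, then $\rho(x)=\sigma(\lambda x)$ satisfies (1.2).*

There is a $p$-adic counterpart, in which the answer is exact. Write $\nu_p$ for the $p$-adic valuation and $s_b(i)$ for the sum of the digits of $i$ in base $b$.

**Theorem 1.4.** *Let $\sigma\in1+x\mathbf Z[[x]]$, let $\lambda$ be a nonzero integer, and put $\rho(x)=\sigma(\lambda x)$. Let $p$ be a prime factor of $\lambda$ that divides none of the $D_\sigma(v,w)$ with $v,w\ge1$ and $v+w\le b$. Then, for all $n\ge1$ and $k\ge1-n$,*
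$$\nu_p\bigl(H_n^{(k)}(G_\rho)\bigr)=\nu_p(\lambda)\sum_{i=0}^{n-1}\bigl(s_b(k+n-1+i)-s_b(i)\bigr).\tag{1.3}$$

For example, let $b=2$ and $\rho=1+2x+4x^2$. Then
$$G_\rho=(1,2,6,4,14,12,28,8,30,\ldots),$$
$$(H_1,H_2,H_3)=(1,2,-108),\qquad (H_1^{(1)},H_2^{(1)},H_3^{(1)})=(2,-28,-120).$$
The 2-adic valuations are $0,1,2$ and $1,2,3$, as (1.3) predicts.

One shift is enough to obtain an irrationality exponent. All the shifts together give the stronger inequality that Ridout [Ri57] proved for algebraic irrationals.

**Theorem 1.5.** *Let $\rho\in1+x\mathbf Z[x]$ satisfy (1.2). Let $q\ge2$ be an integer with $\xi=G_\rho(1/q)\ne0$. For every $\tau>0$ there is $c>0$ such that*
$$|q^ky\,\xi-z|\ge c\,y^{-1}(q^ky)^{-\tau}$$
*for all integers $k\ge0$, $y\ge1$ and $z$.*

The idea of the proofs is as follows. Contiguous minors satisfy no closed recurrence under the functional equation, but minors with arbitrary rows do. Each term of that recurrence is indexed by a set of integers with prescribed residues modulo $b$. Inside a half-line there is exactly one extremal such set, and its term is again a product of contiguous minors. We show by induction that this term dominates, with constants independent of the order and of the shift.

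Splitting a Hankel matrix by residue classes goes back to [APWW]. In the language of Schur functions, the factorization (2.3) below is Littlewood's formula involving cores and quotients [Li51].

We do not solve Han's problem completely. When the polynomials are ordered by $\max|c_i|$, as in the search of [Ha26b], we obtain only a positive proportion (Corollary 4.2). The method needs a dilation, so it does not reach Han's conjecture [Ha26a] that $H_4$ is the only zero for $b=2$, $k=0$ and $\rho=1+x+x^2$.

Section 2 sets up the expansion. Theorems 1.2 and 1.3 are proved in Section 3, Theorem 1.4 in Section 4, and Theorem 1.5 in Section 5.

## 2. Minors and balanced sets

For a set of integers $A=\{a_0<\cdots<a_{n-1}\}$ put
$$[A]_f=\det(f_{a_i-j})_{0\le i,j<n},\qquad \omega(A)=\sum_{i=0}^{n-1}(a_i-i).$$
The empty set has minor 1 and weight 0. We have $[A]_f=0$ if $a_0<0$, and
$$[A]_{f(\lambda x)}=\lambda^{\omega(A)}[A]_f.$$
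The interval $I(n,m)=\{m,\ldots,m+n-1\}$ has weight $nm$ and minor $D_f(n,m)$.

For $0\le r<b$, let $n_r=\lceil (n-r)/b\rceil$. This is the number of elements of $\{0,\ldots,n-1\}$ congruent to $r$ modulo $b$. A set $B$ of $n$ integers is *balanced* if it has $n_r$ elements in the class $r$, for each $r$. Its *components* are
$$B_r=\{(a-r)/b:\ a\in B,\ a\equiv r \pmod b\}.$$
For a balanced set we have $\omega(B)=b\sum_r\omega(B_r)$.

Let $\sigma=\sum\gamma_ix^i$ with $\gamma_0=1$, and let $\rho(x)=\sigma(\lambda x)$. Throughout Sections 2–4 we put
$$F(x)=G_\rho(x/\lambda),\qquad \varepsilon=\lambda^{1-b},\qquad g(x)=F(\varepsilon x^b).$$
The equation $G_\rho(x)=\rho(x)G_\rho(x^b)$ and the scaling rule give
$$F=\sigma g,\qquad D_{G_\rho}(n,m)=\lambda^{nm}D_F(n,m).\tag{2.1}$$
For two $n$-element sets $A=\{a_i\}$ and $B=\{a'_j\}$, listed increasingly, write $\sigma(A,B)=\det(\gamma_{a_i-a'_j})$.

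**Lemma 2.1.** *For every set $A$ of $n$ integers,*
$$[A]_F=\sum_{B}\sigma(A,B)\,[B]_g,\tag{2.2}$$
*where $B$ runs over the balanced sets of $n$ integers. For such a set,*
$$[B]_g=\pm\prod_{r=0}^{b-1}\varepsilon^{\omega(B_r)}[B_r]_F.\tag{2.3}$$

*Proof.* We have $F_{a-j}=\sum_{a'}\gamma_{a-a'}g_{a'-j}$, and only $0\le a'\le a$ contributes when $j\ge0$. The Cauchy–Binet formula gives (2.2) with $B$ running over all $n$-element sets.

Now $g_{a'-j}=0$ unless $a'\equiv j\pmod b$. After sorting rows and columns by residue, the matrix of $[B]_g$ is block diagonal. If some block is not square, the determinant is zero. Otherwise $B$ is balanced, and the block of the class $r$ has determinant $[B_r]_{F(\varepsilon x)}$. ∎

In a half-line $[m,\infty)$, the *lowest* balanced set consists of the $n_r$ smallest integers of each class $r$. The *highest* balanced set in a half-line $(-\infty,m']$ is defined in the same way. The components of these sets are intervals. The next lemma shows that the sets themselves are nearly intervals.

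Let $s$ be the remainder of $n$ modulo $b$. For $0\le u<b$ define
$$(v,w)=\begin{cases}(s,\,u)&\text{if } s+u\le b,\\ (b-u,\,b-s)&\text{if } s+u>b.\end{cases}\tag{2.4}$$
In both cases
$$0\le v\le\min(n,b-1),\qquad 0\le w\le b-1,\qquad v+w\le b.\tag{2.5}$$

**Lemma 2.2.**

(1) *Let $u\equiv-m\pmod b$. The lowest balanced set in $[m,\infty)$ is obtained from $I(n,m)$ by adding $w$ to its last $v$ elements.*

(2) *Let $u\equiv m\pmod b$. The highest balanced set in $(-\infty,m+n-1]$ is obtained from $I(n,m)$ by subtracting $w$ from its first $v$ elements. This does not change $\lfloor a/b\rfloor$ for any element $a$.*

*Proof.* (1) The lowest set contains the first $n-s$ elements of $I(n,m)$. Among the next $b$ integers, it contains those with residue less than $s$. Number these $b$ integers from $0$ to $b-1$. The one numbered $u$ has residue 0.

If $s+u\le b$, the chosen positions are $u,\ldots,u+s-1$. Otherwise they are $0,\ldots,s+u-b-1$ and $u,\ldots,b-1$. The interval $I(n,m)$ occupies the positions $0,\ldots,s-1$, and the assertion follows by comparison.

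(2) The highest set contains the last $n-s$ elements of $I(n,m)$, together with those of $m+s-b,\ldots,m+s-1$ that have residue less than $s$.

If $s+u\le b$, the latter are $m-u,\ldots,m-u+s-1$. Otherwise they form two runs. The run $m-u+b,\ldots,m+s-1$ lies in $I(n,m)$. The run $m+s-b,\ldots,m-u+s-1$ is obtained from $m,\ldots,m-u+b-1$ by subtracting $b-s$. In both cases the elements that move start and end in $[m-u,\,m-u+b-1]$. ∎

## 3. Large dilations and the dominant term

We keep the hypotheses of Theorem 1.3 and put
$$L=M/\delta,\qquad \Lambda=2L,\qquad K=\Lambda^{d^2+d+1}.$$
Since $|\gamma_d|=|D_\sigma(1,d)|\ge\delta$, we have $M\ge 2\delta$ and $\Lambda\ge4$. By assumption,
$$0<|\varepsilon|\le\Lambda^{-7d^2}.\tag{3.1}$$

For an $n$-element set $A\subset[m,\infty)$, the numbers $a_i-i-m$ are nonnegative and nondecreasing. Their sum
$$e_m(A)=\omega(A)-nm$$
is the *excess* of $A$. Thus $A$ is described by a partition of $e_m(A)$, and at most its last $e_m(A)$ elements differ from the corresponding elements of $I(n,m)$.

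Write $\|f\|=\sum|f_i|$. We use repeatedly that a determinant is bounded by the product of the $\ell^1$-norms of its rows.

**Lemma 3.1.** *Let $A\subset[m,\infty)$. Then $\sigma(A,B)=0$ unless $B\subset[m-d,\infty)$, and in that case*
$$|\sigma(A,B)|\le|\gamma_d|^n\,L^{e_m(A)+e_{m-d}(B)}.$$

*Proof.* If $\min B<m-d$, the first column is zero. Otherwise let $h=\min(n,\,e_m(A)+e_{m-d}(B))$.

For $j<n-h$ we have $a_j=m+j$ and $a'_j=m-d+j$. Column $j$ therefore has $\gamma_d$ on the diagonal and zeros below it. Hence $\sigma(A,B)$ is $\gamma_d^{n-h}$ times a minor of order $h$, which has absolute value at most $M^h$. Finally, $1\le M/|\gamma_d|\le L$. ∎

Nonvanishing alone is too weak an induction hypothesis. We prove it together with a bound for all the minors lying above the given one.

**Proposition 3.2.** *Let $m\ge0$ and $0\le n\le m+d+1$. Then $D_F(n,m)\ne0$, and every $n$-element set $A\subset[m,\infty)$ satisfies*
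$$|[A]_F|\le K^{e_m(A)}\,|D_F(n,m)|.\tag{3.2}$$

*Proof.* We use induction on $nm$. The case $n=0$ is trivial. Also, (3.2) is trivial when $e_m(A)=0$, since then $A=I(n,m)$. Let $n\ge1$.

*The initial range $m<d$.* Here $n\le2d$. We have
$$F(x)=\sigma(x)\prod_{j\ge1}\sigma\bigl(\lambda^{1-b^j}x^{b^j}\bigr),\qquad |\lambda^{1-b^j}|\le|\varepsilon|^j.$$
Therefore
$$\|F-\sigma\|\le M\bigl(e^{2M|\varepsilon|}-1\bigr)\le4M^2|\varepsilon|,\qquad \|F\|\le2M.$$
Replacing the rows one at a time gives
$$|D_F(n,m)-D_\sigma(n,m)|\le n(2M)^{n-1}\cdot4M^2|\varepsilon|\le2d\,(2M)^{2d+1}|\varepsilon|\le\delta/2.$$
The last step uses (3.1) and $4d\le\Lambda^d$.

Since $D_\sigma(n,0)=1$, the hypothesis on $\sigma$ shows that $|D_F(n,m)|\ge\delta/2$ for $0\le m<d$. For every $A$ we then have
$$|[A]_F|\le(2M)^{2d}\le\Lambda^{2d+1}\delta/2\le K\,|D_F(n,m)|.$$
This proves (3.2) in the initial range.

*The range $m\ge d$.* Let $B^*$ be the lowest balanced set in $[m-d,\infty)$. Its components are $I(n_r,m_r)$, where
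$$m_r=\lceil(m-d-r)/b\rceil\ge0.$$
By Lemma 2.2(1), $B^*$ is obtained from $I(n,m-d)$ by adding $w$ to its last $v$ elements. As $b-1\le d$, (2.5) gives $v\le\min(n,d)$ and $w\le d$. Consequently
$$b\sum_rn_rm_r=\omega(B^*)=n(m-d)+vw\le nm.$$
Moreover
$$n_r-m_r<\frac{n-m+d}{b}+1\le d+\frac32.$$
So $n_rm_r<nm$ and $n_r\le m_r+d+1$, and the induction hypothesis applies to every pair $(n_r,m_r)$. In particular, by (2.3),
$$Z:=|\gamma_d|^n\,\bigl|[B^*]_g\bigr|>0.$$

Let $B\subset[m-d,\infty)$ be balanced. Then $B_r\subset[m_r,\infty)$ for each $r$. Put $\ell=\sum_re_{m_r}(B_r)$, so that
$$e_{m-d}(B)=vw+b\ell\le d^2+b\ell.$$
By (2.3) and the induction hypothesis,
$$|[B]_g|\le(K|\varepsilon|)^\ell\,|[B^*]_g|.$$
Together with Lemma 3.1, this gives, for $A\subset[m,\infty)$,
$$|\sigma(A,B)[B]_g|\le Z\,L^{e_m(A)+d^2}\bigl(L^bK|\varepsilon|\bigr)^\ell.\tag{3.3}$$

Only $B^*$ has $\ell=0$. For $\ell\ge1$, the set $B$ is determined by $b$ partitions of total size $\ell$. Listing their parts gives a composition of $\ell$ whose parts carry one of $b$ colours. There are thus at most $b(b+1)^{\ell-1}\le(b+1)^\ell$ such sets.

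Put $\eta=(b+1)L^bK|\varepsilon|$. Since $4(b+1)\le2^{b+d^2+d}$ and $b\le d+1$,
$$4\eta L^{d^2+d}\le\Lambda^{b+d^2+d}K|\varepsilon|\le\Lambda^{2d^2+3d+2}|\varepsilon|\le1.\tag{3.4}$$
In particular, $\eta\le1/2$.

First take $A=I(n,m)$. The triangular shape found in Lemma 3.1 gives
$$\sigma(A,B^*)=\gamma_d^{\,n-v}D_\sigma(v,d-w).$$
Here $0\le v\le d$ and $0\le d-w\le d$, so $|D_\sigma(v,d-w)|\ge\delta$. The term of $B^*$ in (2.2) therefore has absolute value at least
$$Z\,M^{-d}\delta\ge ZL^{-d}.$$
By (3.3) and (3.4), the other terms contribute at most
$$ZL^{d^2}\sum_{\ell\ge1}\eta^\ell\le2\eta ZL^{d^2}\le\tfrac12ZL^{-d}.$$
Hence
$$|D_F(n,m)|\ge\tfrac12ZL^{-d}>0.$$

Finally, let $e=e_m(A)\ge1$. Summing (3.3) over all $B$ gives
$$|[A]_F|\le2ZL^{e+d^2}\le4L^{e+d^2+d}\,|D_F(n,m)|\le K^e\,|D_F(n,m)|.\qquad ∎$$

*Remark.* The constant $K$ of the induction hypothesis enters the next step only through the product $K|\varepsilon|$. This is why it does not grow with the depth of the induction.

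*Proof of Theorem 1.3.* Put $m=k+n-1$. The condition $k\ge\max(-d,1-n)$ means that $m\ge0$ and $n\le m+d+1$. Apply Proposition 3.2, (2.1) and (1.1). ∎

*Proof of Theorem 1.2.* For $\rho\in\mathcal P_d(X)$ take $\lambda=X$ and $\gamma_i=c_i/X^i$. Then $M\le d+1$. Put
$$\delta=2(d+1)X^{-(b-1)/(7d^2)}.$$
We may assume that $X$ is so large that $\delta\le1$. By Theorem 1.3, if (1.2) fails, then $|D_\sigma(n,m)|<\delta$ for some $n,m$ with $1\le n\le2d$ and $1\le m\le d$.

Fix such a pair $(n,m)$, and fix all the coefficients except $c_m$. The variable $\gamma_m$ fills the diagonal of the matrix of $D_\sigma(n,m)$ and occurs nowhere else in it. So this determinant is a monic polynomial of degree $n$ in $\gamma_m$.

If its absolute value is less than $\delta$, then $\gamma_m$ is within $\delta^{1/(2d)}$ of one of its $n$ roots. This leaves at most $2d\,(2X^m\delta^{1/(2d)}+1)$ values of $c_m$, out of at least $X^m$. Summing over the $2d^2$ pairs, the exceptional proportion is
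$$O_d\bigl(\delta^{1/(2d)}+X^{-1}\bigr)=O_d\bigl(X^{-(b-1)/(14d^3)}\bigr).\qquad ∎$$

## 4. The same expansion at a prime

We now take the hypotheses of Theorem 1.4, and write $\nu=\nu_p$ and $t=\nu(\lambda)\ge1$. Then $\nu(\varepsilon)=(1-b)t<0$. So $\varepsilon$ is now large, and the dominant term of (2.2) belongs to the highest balanced set.

For $n,m\ge1$, let $B^*$ be the highest balanced set in $(-\infty,m+n-1]$. Its components are intervals $I(n_r,m_r)$, where we set $m_r=0$ if $n_r=0$. The balanced set $I(n,0)$ lies in the same half-line, so every $m_r$ is nonnegative. With $(v,w)$ as in Lemma 2.2(2),
$$b\sum_rn_rm_r=\omega(B^*)=nm-vw.\tag{4.1}$$

**Proposition 4.1.** *For all $n,m\ge0$ we have $D_F(n,m)\ne0$, and every $n$-element set $A\subset(-\infty,m+n-1]$ satisfies*
$$\nu([A]_F)\ge\nu(D_F(n,m)).$$
*If $n,m\ge1$, then $\nu(D_F(n,m))=\nu([B^*]_g)$.*

*Proof.* We use induction on $nm$. If $nm=0$, then $D_F(n,m)=1$, and any admissible $A$ other than $I(n,m)$ has a negative element.

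Let $nm>0$. By (4.1), the induction hypothesis applies to every pair $(n_r,m_r)$, so $[B^*]_g\ne0$.

In (2.2), the coefficient $\sigma(A,B)$ is an integer, and it is zero unless $B\subset(-\infty,m+n-1]$. Let $B\ne B^*$ be a balanced set in this half-line. Then
$$B_r\subset(-\infty,m_r+n_r-1],\qquad \sum_r\omega(B_r)<\sum_rn_rm_r.$$
By (2.3), the induction hypothesis and $\nu(\varepsilon)<0$, we get
$$\nu([B]_g)>\nu([B^*]_g).$$
Hence $\nu([A]_F)\ge\nu([B^*]_g)$, with equality if $p$ does not divide $\sigma(A,B^*)$.

Take $A=I(n,m)$. By Lemma 2.2(2), the last $n-v$ columns of the matrix of $\sigma(A,B^*)$ have 1 on the diagonal and zeros above it. Thus
$$\sigma(A,B^*)=D_\sigma(v,w).$$
This number is 1 if $vw=0$. Otherwise it is prime to $p$ by hypothesis, since $v+w\le b$. ∎

*Proof of Theorem 1.4.* Put $V(n,m)=\nu(D_{G_\rho}(n,m))$. By (2.1), $V(n,m)=tnm+\nu(D_F(n,m))$. For $nm>0$, Proposition 4.1, (2.3) and (4.1) give
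$$V(n,m)=t\,vw+\sum_rV(n_r,m_r).\tag{4.2}$$
Also $V(n,m)=0$ when $nm=0$.

For a set $A$ of nonnegative integers put $S(A)=\sum_i\bigl(s_b(a_i)-s_b(i)\bigr)$. By Lemma 2.2(2), passing from $I(n,m)$ to $B^*$ changes only last digits, so
$$S(I(n,m))=vw+S(B^*).$$
Since $s_b(ba+r)=s_b(a)+r$ and $B^*$ is balanced,
$$S(B^*)=\sum_rS(I(n_r,m_r)).$$
Thus $tS(I(n,m))$ satisfies the recurrence (4.2) and vanishes when $nm=0$. It is therefore equal to $V(n,m)$. With $m=k+n-1$ this is (1.3). ∎

**Corollary 4.2.** *Let $d\ge b-1$. Among the polynomials $\rho\in1+x\mathbf Z[x]$ of degree $d$, ordered by $\max|c_i|$, those that satisfy (1.2) have positive lower density.*

*Proof.* For $v,w\ge1$ and $v+w\le b$, the determinant $D_\sigma(v,w)$ is a nonzero polynomial in $\gamma_1,\ldots,\gamma_d$, because it is monic in $\gamma_w$ and $w\le d$. Choose integers $\gamma_i$ at which none of these determinants vanishes, and a prime $p$ that divides none of their values. Theorem 1.4, with $\lambda=p$, applies whenever
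$$c_i\equiv\gamma_ip^i\pmod{p^{i+1}}\qquad(1\le i\le d).\qquad ∎$$

*Examples.* For $b=2$ the only condition in Theorem 1.4 is $p\nmid\gamma_1$. So if $\sigma=1\pm x+\cdots$ is any integral polynomial, then $\sigma(\lambda x)$ satisfies (1.2) for every integer $\lambda$ with $|\lambda|\ge2$. This includes the dilations $1+\lambda x+\lambda^2x^2$ of Stern's polynomial.

For $b=2$ and $k=0$ the sum in (1.3) equals $n-1$. This agrees with [Ha26b, Theorem 1(i)] for $\rho=1+cx$ with $c$ even.

For $b=3$ the condition is $p\nmid\gamma_1\gamma_2(\gamma_1^2-\gamma_2)$. For the polynomial $\sigma=1-x-x^2$ studied in [Ha15], it holds at every odd prime.

## 5. Rational approximation of the values

We substitute $x^{b^j}$ into Padé approximants, as in [AR09, Bu11, BHWY]. Here the degrees of the numerator and of the denominator are chosen independently.

*Proof of Theorem 1.5.* Write $G=G_\rho$ and $d=\deg\rho$. For $m\ge n\ge0$, choose a nonzero $Q\in\mathbf Z[x]$ of degree at most $n$ such that the coefficients of $x^{m+1},\ldots,x^{m+n}$ in $QG$ vanish. The coefficient of $x^{m+n+1}$ cannot vanish as well, because $D_G(n+1,m+1)\ne0$. So there is $P\in\mathbf Z[x]$ of degree at most $m$ with
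$$QG-P=\kappa\,x^{m+n+1}+\cdots,\qquad\kappa\ne0.$$

Let $N=b^j$ and $\pi_j=\prod_{i<j}\rho(q^{-b^i})$. Then $\xi=\pi_jG(q^{-N})$, the number $q^{dN}\pi_j$ is an integer, and $\pi_j\to\xi\ne0$. Define the integers
$$Y=q^{nN}Q(q^{-N}),\qquad R=q^{(m+d)N}\pi_jP(q^{-N}),\qquad l=(m+d-n)N,$$
and put $\alpha=q^lY\xi-R$. Then $\alpha=q^{(m+d)N}\pi_j\,(QG-P)(q^{-N})$. For $N$ large,
$$|Y|\ll q^{nN},\qquad|\alpha|\asymp q^{(d-n-1)N}.\tag{5.1}$$
These estimates are uniform when $(n,m)$ ranges over a finite set.

Now let $k,y,z$ be given. Put $\beta=q^ky\xi-z$ and $h=\log_q(q^ky)$, and suppose that $h$ is large. Let $N$ be the largest power of $b$ with $(2d+4)N\le\tau h$, and take
$$n=d+\Bigl\lceil\frac{\log_qy}{N}\Bigr\rceil,\qquad m=n+\Bigl\lceil\frac kN\Bigr\rceil.$$
Since $h/N<b(2d+4)/\tau$, only finitely many pairs $(n,m)$ occur. These choices give
$$0\le l-k\le(d+1)N,\qquad q^{nN}\le y\,q^{(d+1)N},\qquad |y\alpha|\ll q^{-N}.$$
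In particular, $0<|y\alpha|\le1/2$ when $h$ is large.

The number
$$y\alpha-q^{l-k}Y\beta=q^{l-k}Yz-yR$$
is an integer. If it is zero, then $|q^{l-k}Y\beta|=|y\alpha|$. If it is not, then $|q^{l-k}Y\beta|\ge1/2\ge|y\alpha|$. In both cases (5.1) gives
$$|\beta|\gg y\,q^{(d-n-1)N-nN-(d+1)N}\ge y^{-1}q^{-(2d+4)N}\ge y^{-1}(q^ky)^{-\tau}.$$

This proves the inequality for large $h$. It also shows that $\xi$ is irrational, so the finitely many remaining pairs $(k,y)$ are covered by decreasing $c$. ∎
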